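\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\tSym}{\widetilde{S}}
\newcommand{\tAlt}{\widetilde{A}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Char}{\operatorname{char}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
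\newtheorem{remark}[theorem]{Remark}

\title[Essential dimension and Schur's double covers]
{Essential Dimension And Schur's Double Covers Over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C25, 12G05; Secondary 11E88, 14L30}

\begin{document}

\begin{abstract}
The symmetric group has two Schur double covers $\tSym_n^+$ and
$\tSym_n^-$. Reichstein and Shukla estimated their essential dimensions
and left open whether the two are equal. We prove that they are equal for
all $n\geq 5$ if and only if $-1$ is a square in the base field. Over every
other field, they differ by a factor of $2$ for infinitely many $n$. We
also compute the essential $2$-dimension of these groups, and of the double
cover of the alternating group, over every field of characteristic
different from $2$. In characteristic $2$, we show that each double cover
raises the essential dimension by exactly one. Over $\C$, we show that the
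essential dimension exceeds the essential $2$-dimension for infinitely many
of these groups.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{essential dimension} $\ed_k(\Gamma)$ of a finite group $\Gamma$
over a field $k$, introduced by Buhler and Reichstein~\cite{BR}, is the
number of independent parameters needed to write down a general Galois
extension with group $\Gamma$. For a $p$-group, Karpenko and
Merkurjev~\cite{KM} showed that it is the least degree of a faithful
representation, provided that $k$ contains a primitive $p$-th root of
unity. For other groups, their theorem gives only a lower bound, the
\emph{essential $p$-dimension} $\ed_k(\Gamma;p)$, and exact values are
rare.

Reichstein and Shukla~\cite{RS} studied this invariant for Schur's double
covers $\tSym_n^{+}$ and $\tSym_n^{-}$ of the symmetric group $\Sym_n$, and
for the double cover $\tAlt_n$ of the alternating group $\Alt_n$. Let $2^m$
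be the largest power of $2$ dividing $n!$. When $k$ contains a primitive
eighth root of unity, they proved that
\begin{equation}
\label{eq:RS}
\ed_k(\tSym_n^{\pm};2)=2^{\lfloor m/2\rfloor}
\quad\text{and}\quad
\ed_k(\tAlt_n;2)=2^{\lfloor (m-1)/2\rfloor},
\end{equation}
and that the essential dimension exceeds these numbers by at most
$\ed_k(\Sym_n)$. They also compared the two covers of $\Sym_n$ over such
fields~\cite[Section 6]{RS}, showing that their essential dimensions differ
by at most one. This left open whether
\begin{equation}
\label{eq:question}
\ed_k(\tSym_n^+)=\ed_k(\tSym_n^-).
\end{equation}
For most $n$, neither side is known, even over $\C$.
\medskip

In this paper, we determine the fields over which (\ref{eq:question})
holds. Our main result (Theorem~\ref{thm:main}) is that \emph{it holds for
all $n\geq 5$ if and only if $-1$ is a square in $k$}. Over every other
field, the difference between the two sides is unbounded. For example,
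$$\ed_{\Q}(\tSym_8^+)=16\quad\text{and}\quad\ed_{\Q}(\tSym_8^-)=8.$$

The proof has two ingredients. The first applies to any double cover $\tG$
of a finite group $G$ with no non-trivial solvable normal subgroup. We show
that $\ed_k(\tG)$ is exactly one more than the essential dimension of the
functor of $G$-torsors that lift to $\tG$ (Theorem~\ref{thm:lift}). This
allows us to compare two covers without computing either essential
dimension. The valuation argument adapts the central extension theorem
of~\cite[Theorem 5.3]{BR} and the homogenization of covariants of Kraft and
Schwarz~\cite{KS}. A similar comparison, between spinor and Clifford
groups, appears in~\cite{CM}.

The second ingredient is an isomorphism, defined over the prime field,
between the twisted group algebra of a Sylow $2$-subgroup of $\Sym_n$ and
the Clifford algebra of an explicit quadratic form
(Proposition~\ref{prop:clifford}). It gives the fields of values and the
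Schur indices of the spin characters of this subgroup. Their degrees over
$\C$ were found by Wagner~\cite{Wagner}, and the Schur indices of the spin
characters of the full covering groups were computed by
Turull~\cite{Turull}.
\medskip

The same tools sharpen the other estimates of~\cite{RS} as follows. Here
$n\geq 5$, the group $G$ is $\Sym_n$ or $\Alt_n$, and $\tG$ is one of its
Schur double covers.
\begin{itemize}
\item[$\star$] We compute $\ed_k(\tG;2)$ over every field of characteristic
different from $2$ (Theorem~\ref{thm:ed2}). It is the number in
(\ref{eq:RS}) multiplied by $1$, $2$ or $4$. This determines $\ed_k(\tG)$
up to an error of at most $n-3$, and exactly in several infinite families
(Proposition~\ref{prop:power} and Theorem~\ref{thm:exact}).
\item[$\star$] In characteristic $2$, it was known that $\ed_k(\tG)$ is
$\ed_k(G)$ or $\ed_k(G)+1$ \cite[Theorem 1.4]{RS}. We show that it is always
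the second (Corollary~\ref{cor:char2}).
\item[$\star$] Over $\C$, the lower bound (\ref{eq:RS}) for the essential
dimension is strict for one of $\tSym_n^{\pm}$ and $\tAlt_n$ whenever
$n\geq 11$ and $n\equiv 3\pmod 4$ (Corollary~\ref{cor:gap}).
\end{itemize}
We do not determine $\ed_k(\tG)$ for general $n$; that problem remains
open.
\medskip

Section~\ref{sec:prelim} fixes the notation and states the results that we
quote. Section~\ref{sec:lift} treats liftable torsors, and
Section~\ref{sec:sylow} computes the essential $2$-dimension. The two
covers are compared in Section~\ref{sec:main}, and the remaining
consequences are derived in Section~\ref{sec:conseq}.

\section{Notation and preliminaries}
\label{sec:prelim}

We fix a base field $k$. All fields contain $k$, and transcendence degrees
are taken over $k$. Finite groups are viewed as constant group schemes. We
write $\Gal_L$ for the absolute Galois group of a field $L$.

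\subsection{Essential dimension}
\label{subsec:ed}

Let $\F$ be a functor from fields to sets. An element $x\in\F(L)$
\emph{descends} to a subfield $L_0$ if it lies in the image of $\F(L_0)$.
The least value of $\trdeg L_0$ for such subfields is denoted by
$\ed_{\F}(x)$, and $\ed_k(\F)$ is the supremum of $\ed_{\F}(x)$ over all
$L$ and $x$.

For a finite group $\Gamma$, the set $H^1(L,\Gamma)$ of classes of
$\Gamma$-torsors over $L$ is the set of continuous homomorphisms
$\Gal_L\to\Gamma$ up to conjugacy. The essential dimension of this functor
is $\ed_k(\Gamma)$. The number $\ed_k(\Gamma;2)$ is defined in the same
way, except that a finite extension of $L$ of odd degree is allowed before
descending. We use the following facts; see also~\cite{Merkurjev}.
\begin{enumerate}[(E1)]
\item If $V$ is a faithful representation of $\Gamma$ over $k$, then
$\ed_k(\Gamma;2)\leq\ed_k(\Gamma)\leq\dim V$.
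\item If $\Char k\neq 2$, then $\ed_k(\Gamma;2)$ is the least dimension of
a faithful representation over $k$ of a Sylow $2$-subgroup of $\Gamma$
(\cite[Lemma 4.1]{MR} and \cite[Theorem 4.1]{KM}).
\item If $n\geq 5$, then $\ed_k(\Alt_n)\leq\ed_k(\Sym_n)\leq n-3$
(\cite[Theorem 6.5]{BR}, and \cite{Kang} for arbitrary $k$).
\item Let $V$ be a faithful representation of $\Gamma$, and $V_0$ a dense
$\Gamma$-stable open subset on which $\Gamma$ acts freely. Let $B$ be a
dense open subset of $V_0/\Gamma$. Then every $\Gamma$-torsor over an
infinite field $L$ is the fiber of $V_0\to V_0/\Gamma$ at a point of $B(L)$
\cite[\S5]{SerreCI}.
\end{enumerate}

A \emph{$\Gamma$-field} is a field $M$ with a faithful action of $\Gamma$
by $k$-automorphisms. It defines a torsor over $M^{\Gamma}$. A
\emph{model} of $M$ is a $\Gamma$-stable subfield $M_0$ on which $\Gamma$
still acts faithfully. The descents of the torsor of $M$ are precisely the
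torsors of its models.

\subsection{Central extensions}
\label{subsec:central}

Let $Z=\langle z\rangle$ be a group of order $2$, and let
\begin{equation}
\label{eq:ext}
1\longrightarrow Z\longrightarrow\tG\longrightarrow G\longrightarrow 1
\end{equation}
be a central extension of finite groups, with class $\alpha\in H^2(G,Z)$.
We set
$$\F_{\tG}(L)=\operatorname{Im}\bigl(H^1(L,\tG)\longrightarrow
H^1(L,G)\bigr),$$
and call its elements \emph{liftable}. Descending in $\F_{\tG}$ thus means
descending to a torsor that is itself liftable.

A torsor $T:\Gal_L\to G$ is liftable if and only if $T^*\alpha=0$ in
$H^2(L,Z)$. We recall what this means in each characteristic
(see~\cite{SerreGC}).
\begin{itemize}
\item[$\star$] If $\Char k=2$, then $H^2(L,Z)=0$, so every torsor is
liftable.
\item[$\star$] If $\Char k\neq 2$, we identify $Z$ with
$\{\pm1\}\subseteq k^{\times}$. Then $H^2(L,Z)$ embeds in $\Br(L)$, and we
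write $\beta(T)\in\Br(L)$ for the image of $T^*\alpha$. This class depends
on $\alpha$ only through its image in $H^2(G,k^{\times})$. If $T$ is the
torsor of a $G$-field $M$, then $H^2(G,M^{\times})$ embeds in $\Br(M^G)$.
In that case, $T$ is liftable if and only if $\alpha$ vanishes in
$H^2(G,M^{\times})$.
\end{itemize}

\subsection{Double covers of the symmetric and alternating groups}

Let $n\geq 4$ and $\varepsilon=\pm1$. Put $z_+=1$ and $z_-=z$. The group
$\tSym_n^{\varepsilon}$ is generated by a central involution $z$ and
elements $t_1,\ldots,t_{n-1}$, subject to
\begin{equation}
\label{eq:pres}
t_i^2=z_{\varepsilon},\qquad (t_it_{i+1})^3=z_{\varepsilon},\qquad
(t_it_j)^2=z\quad(|i-j|\geq 2).
\end{equation}
It is a central extension of $\Sym_n$ by $Z$, in which $t_i$ maps to
$(i,i+1)$~\cite{Schur}. The preimages of $\Alt_n$ in $\tSym_n^+$ and
$\tSym_n^-$ are isomorphic, and are denoted by $\tAlt_n$. For $n\geq 5$,
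every non-trivial normal subgroup of $\tAlt_n$ contains $z$.

\section{Liftable torsors}
\label{sec:lift}

In this section, $k$ is arbitrary and $\tG$ is a central extension as in
(\ref{eq:ext}).

\subsection{The generic liftable torsor}

Let $V$ be a faithful representation of $\tG$ over $k$, and put $E=k(V)$.
Then $E^Z$ is a $G$-field, and its torsor $T_{\mathrm{gen}}$ is liftable.

\begin{lemma}
\label{lem:generic}
We have $\ed_k(\F_{\tG})=\ed_{\F_{\tG}}(T_{\mathrm{gen}})$.
\end{lemma}

\begin{proof}
Suppose that $T_{\mathrm{gen}}$ descends to a liftable torsor $T_0$ over
$L_0\subseteq E^{\tG}$. The field $L_0$ is finitely generated over $k$.
Hence a lift of $T_0$ is the generic fiber of a $\tG$-torsor
$\mathcal T\to X$, where $X$ is a $k$-variety with function field $L_0$.
Let $V_0\subseteq V$ be as in (E4). There are a dense open subset $B$ of
$V_0/\tG$ and a morphism $f:B\to X$ such that the $G$-torsors $V_0/Z$ and
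$f^*(\mathcal T/Z)$ are isomorphic over $B$.

Let $T\in\F_{\tG}(L)$. If $L$ is finite, then $\ed_{\F_{\tG}}(T)=0$.
Otherwise, by (E4), a lift of $T$ is the fiber of $V_0$ at some
$b\in B(L)$. Then $T$ is the fiber of $\mathcal T/Z$ at $f(b)$. It
therefore descends to the residue field of a point of $X$, and the
descended torsor is lifted by the fiber of $\mathcal T$ at that point.
Thus $\ed_{\F_{\tG}}(T)\leq\dim X=\trdeg L_0$.
\end{proof}

\subsection{Models and valuations}

We write $\kappa(w)$ for the residue field of a valuation $w$.

\begin{lemma}
\label{lem:valuation}
Let $M$ be a $\Gamma$-field, and $w$ a $\Gamma$-invariant discrete
valuation of $M$ that is trivial on $k$. Let $I$ be the kernel of the
action of $\Gamma$ on $\kappa(w)$. Assume that $I\neq 1$ and that
$\Gamma/I$ has no non-trivial solvable normal subgroup. Let $M_0$ be a
model of $M$, and $w_0$ the restriction of $w$ to $M_0$.
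\begin{enumerate}[(i)]
\item The valuation $w_0$ is non-trivial, and
$\trdeg\kappa(w_0)\leq\trdeg M_0-1$.
\item The field $\kappa(w_0)$ is a model of the $\Gamma/I$-field
$\kappa(w)$.
\item Let $\pi$ be a uniformizer of $w_0$, and let
$c_g\in\kappa(w_0)^{\times}$ be the residue of $g(\pi)/\pi$. Then
$c_{gh}=c_g\,g(c_h)$ for $g,h\in\Gamma$. If $g\in I$ has prime order
$\ell\neq\Char k$, then $c_g$ has order $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_0$ be the kernel of the action of $\Gamma$ on $\kappa(w_0)$. It is
normal in $\Gamma$ and contains $I$. If $w_0$ were trivial, then
$\kappa(w_0)=M_0$ and $I_0=1$, a contradiction. The uniformizer $\pi$ is
transcendental over the field generated by lifts of a transcendence basis
of $\kappa(w_0)$. This proves (i).

The relation $c_{gh}=c_g\,g(c_h)$ is immediate. It shows that
$g\mapsto c_g$ is a homomorphism on $I_0$; let $I_1$ be its kernel. For
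$g\in I_1$ and $y\in M_0^{\times}$, the residue of $g(y)/y$ is $1$, since
$y$ is a unit times a power of $\pi$.

Suppose that $g\in I_1$ has prime order $\ell$. Choose $x\in M_0$ such that
$y=g(x)-x$ is non-zero. Then $\sum_{j=0}^{\ell-1}g^j(y)/y=0$, and taking
residues gives $\ell=0$ in $k$. This proves (iii). It also shows that $I_1$
is trivial in characteristic $0$, and is a $p$-group in characteristic $p$.
As $I_0/I_1$ is abelian, $I_0$ is solvable. The hypothesis on $\Gamma/I$
now gives $I_0=I$, which is (ii).
\end{proof}

\subsection{The essential dimension of a double cover}

\begin{theorem}
\label{thm:lift}
Assume that $G$ has no non-trivial solvable normal subgroup. Then, over any
field $k$,
$$\ed_k(\tG)=\ed_k(\F_{\tG})+1.$$
\end{theorem}

\begin{proof}
We begin with the upper bound. Let $\widetilde T:\Gal_L\to\tG$ be a torsor.
Its image in $H^1(L,G)$ descends to a liftable torsor $T_0$ over a subfield
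$L_0$ with $\trdeg L_0\leq\ed_k(\F_{\tG})$. Let $\widetilde T_0$ be a lift
of $T_0$. After conjugation, $\widetilde T$ and $(\widetilde T_0)_L$ have
the same projection to $G$, so they differ by a homomorphism
$\Gal_L\to Z$. The latter is defined by a Kummer or Artin--Schreier
equation with one parameter $c\in L$. Hence $\widetilde T$ descends to
$L_0(c)$, and $\ed_k(\tG)\leq\ed_k(\F_{\tG})+1$.
\smallskip

For the lower bound, let $u$ be an indeterminate over $E=k(V)$. Let
$\sigma$ be the $E$-automorphism of $E(u)$ given by
$$\sigma(u)=-u\ \text{ if }\Char k\neq 2,\qquad
\sigma(u)=u+1\ \text{ if }\Char k=2.$$
The group $\tG\times\langle\sigma\rangle$ acts faithfully on $E(u)$. Let
$M$ be the fixed field of the central involution $(z,\sigma)$. The quotient
of $\tG\times\langle\sigma\rangle$ by this involution is identified with
$\tG$, so $M$ is a $\tG$-field.

The valuation $-\deg_u$ of $E(u)$ is invariant. Its residue field is $E$,
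on which $\sigma$ acts trivially. Let $w$ be its restriction to $M$. Then
$\kappa(w)$ is fixed by $z$, and it contains $E^Z$ because
$E^Z\subseteq M$. Thus $\kappa(w)=E^Z$, and Lemma~\ref{lem:valuation}
applies with $\Gamma=\tG$ and $I=Z$.

Choose a model $M_0$ of $M$ with $\trdeg M_0\leq\ed_k(\tG)$. Then
$\kappa_0=\kappa(w_0)$ is a model of the $G$-field $E^Z$, and
$$\trdeg\kappa_0\leq\ed_k(\tG)-1.$$
By Lemma~\ref{lem:generic}, it remains to show that the torsor of
$\kappa_0$ is liftable. This is automatic if $\Char k=2$. Otherwise,
Lemma~\ref{lem:valuation}(iii) gives $c_z=-1$. Choose a set-theoretic
section $s:G\to\tG$, and represent $\alpha$ by the cocycle defined by
$s(x)s(y)=\alpha(x,y)s(xy)$. Then
$$c_{s(x)}\;x(c_{s(y)})=\alpha(x,y)\,c_{s(xy)}\qquad(x,y\in G).$$
Hence $\alpha$ vanishes in $H^2(G,\kappa_0^{\times})$, and the torsor is
liftable by \S\ref{subsec:central}.
\end{proof}

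\begin{corollary}
\label{cor:invariance}
Assume that $G$ has no non-trivial solvable normal subgroup, and that
$\Char k\neq 2$. Then $\ed_k(\tG)$ depends only on the image of $\alpha$ in
$H^2(G,k^{\times})$.
\end{corollary}

\begin{proof}
By \S\ref{subsec:central}, this image determines the functor $\F_{\tG}$.
\end{proof}

\begin{corollary}
\label{cor:char2}
If $\Char k=2$ and $n\geq 5$, then
$$\ed_k(\tSym_n^{+})=\ed_k(\tSym_n^{-})=\ed_k(\Sym_n)+1
\quad\text{and}\quad
\ed_k(\tAlt_n)=\ed_k(\Alt_n)+1.$$
\end{corollary}

\begin{proof}
Every torsor is liftable, so $\ed_k(\F_{\tG})=\ed_k(G)$ in
Theorem~\ref{thm:lift}.
\end{proof}

\section{Sylow subgroups and Clifford algebras}
\label{sec:sylow}

In this section, $\Char k\neq 2$ and $n\geq 4$. For a quadratic space
$(U,q)$, we write $C(U)$ for its Clifford algebra, with the convention
$v^2=q(v)$, and $C_0(U)$ for the even part. We refer
to~\cite[Chapter V]{Lam} for their basic properties.

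\subsection{The Clifford embedding}
\label{subsec:embedding}

Equip $k^n$, with standard basis $e_1,\ldots,e_n$, with the form
$$q(x)=\frac{\varepsilon}{2}\,(x_1^2+\cdots+x_n^2).$$
With this scaling, no square root is needed to embed the double cover. The
vectors $v_i=e_i-e_{i+1}$ satisfy
$$v_i^2=\varepsilon,\qquad v_iv_{i+1}+v_{i+1}v_i=-\varepsilon,\qquad
v_iv_j=-v_jv_i\quad(|i-j|\geq 2).$$
For $x=v_iv_{i+1}$, we obtain $x^2+\varepsilon x+1=0$, and so
$x^3=\varepsilon$. Thus $t_i\mapsto v_i$ and $z\mapsto-1$ define a
homomorphism from $\tSym_n^{\varepsilon}$ to $C(k^n)^{\times}$.

For an anisotropic vector $v$, the map $y\mapsto-vyv^{-1}$ is the
reflection of $k^n$ along $v$. Hence, if $g\in\tSym_n^{\varepsilon}$ has
image $\overline g\in\Sym_n$, then
\begin{equation}
\label{eq:conj}
\sgn(\overline g)\,gyg^{-1}=\overline g(y)\qquad(y\in k^n).
\end{equation}
It follows that the homomorphism is injective, and we regard it as an
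inclusion. The two lifts of a transposition $(i,j)$ are $\pm(e_i-e_j)$.

\subsection{The twisted group algebra of a Sylow subgroup}

Let $\mathcal I$ be the set of intervals
$$I=\{c2^j+1,\ldots,(c+1)2^j\}\subseteq\{1,\ldots,n\}
\qquad(j\geq 1,\ c\geq 0).$$
Its cardinality is $m=\sum_{j\geq1}\lfloor n/2^j\rfloor$, the $2$-adic
valuation of $n!$. For $I\in\mathcal I$ with lower half $I'$ and upper half
$I''$, we set
$$\sigma_I=\prod_{i\in I'}(i,\,i+|I'|)\in\Sym_n\quad\text{and}\quad
w_I=\sum_{i\in I'}e_i-\sum_{i\in I''}e_i.$$
The permutations $\sigma_I$ generate the usual Sylow $2$-subgroup $P$ of
$\Sym_n$, a product of iterated wreath products. Its preimage $\tP$ is a
Sylow $2$-subgroup of $\tSym_n^{\varepsilon}$, and $\tP_0=\tP\cap\tAlt_n$
is a Sylow $2$-subgroup of $\tAlt_n$.

The vectors $w_I$ are pairwise orthogonal, and
$q(w_I)=\varepsilon|I|/2$. They span a non-degenerate subspace $U$ of
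dimension $m$. Counting dimensions, we see that the $w_J$ with
$J\subseteq I$ form a basis of the space of vectors supported on $I$ with
coordinate sum zero.

\begin{proposition}
\label{prop:clifford}
The Clifford embedding induces isomorphisms of $k$-algebras
$$k\tP/(z+1)\cong C(U)\quad\text{and}\quad k\tP_0/(z+1)\cong C_0(U).$$
\end{proposition}

\begin{proof}
Fix $I\in\mathcal I$. The vectors $e_i-e_{i+|I'|}$, for $i\in I'$, form an
orthogonal basis of a non-degenerate subspace $D$. Their product is a lift
$\widetilde\sigma_I$ of $\sigma_I$, and their sum is $w_I$.

Write $D=D_0\perp kw_I$. A vector of $D_0$ has coordinate sum zero on each
half of $I$, so $D_0$ lies in the span of the $w_J$ with $J\subsetneq I$.
Up to a non-zero scalar, the product of the vectors of an orthogonal basis
of $D$ does not depend on the basis. Therefore
$$\widetilde\sigma_I=u_I\,w_I,$$
where $u_I$ is a unit of the subalgebra generated by the $w_J$ with
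$J\subsetneq I$.

By induction on $|I|$, the families $(\widetilde\sigma_J)_{J\subseteq I}$
and $(w_J)_{J\subseteq I}$ generate the same subalgebra. Hence $\tP$ spans
$C(U)$. Both $k\tP/(z+1)$ and $C(U)$ have dimension $2^m$, which gives the
first isomorphism. The elements of $\tP_0$ are even and the other elements
of $\tP$ are odd, which gives the second.
\end{proof}

\begin{remark}
The space $U$ is an orthogonal sum indexed by the binary digits of $n$, so
$C(U)$ is a graded tensor product. This corresponds to the decomposition of
$\tP$ as a twisted product in the sense of Humphreys~\cite{Humphreys}.
\end{remark}

\subsection{The essential $2$-dimension}

From now on, $\tG$ is one of $\tSym_n^{+}$, $\tSym_n^{-}$ and $\tAlt_n$,
and $G=\tG/Z$.

\begin{notation}
\label{not:N}
Put $\delta=1$ if $\sum_{i\geq1}\lfloor n/4^i\rfloor$ is even, and
$\delta=2$ otherwise. Put
$$(r,\eta)=\begin{cases}
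(m,\varepsilon)&\text{if }\tG=\tSym_n^{\varepsilon},\\
(m-1,-1)&\text{if }\tG=\tAlt_n,
\end{cases}$$
and let $\rho\in\{0,\ldots,7\}$ be the residue of $\eta r$ modulo $8$.
Define
$$K=\begin{cases}
k&\text{if $\rho$ is even},\\
k(\sqrt{\delta})&\text{if }\rho\in\{1,5\},\\
k(\sqrt{-\delta})&\text{if }\rho\in\{3,7\}.
\end{cases}$$
Put $h=2$ if $\rho\in\{4,5,6\}$ and $-1$ is not a sum of two squares in
$K$, and $h=1$ otherwise. Finally, set
$$N_k(\tG)=2^{\lfloor r/2\rfloor}\,[K:k]\,h.$$
\end{notation}

Let $Q$ be the Sylow $2$-subgroup $\tP$ or $\tP_0$ of $\tG$, and put
$A=kQ/(z+1)$.

\begin{lemma}
\label{lem:simple}
Every simple $A$-module has dimension $N_k(\tG)$ over $k$, and is a
faithful representation of $Q$.
\end{lemma}

\begin{proof}
In the basis $(w_I)$, the form of $U$ has $\lfloor n/2^j\rfloor$ diagonal
entries $\varepsilon2^{j-1}$ for each $j\geq1$. Modulo squares, such an
entry is $\varepsilon$ for odd $j$ and $2\varepsilon$ for even $j$. Since
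$\langle2,2\rangle\cong\langle1,1\rangle$, we obtain
$U\cong\varepsilon\langle1,\ldots,1,\delta\rangle$.
Proposition~\ref{prop:clifford} and the isomorphism
$C_0(\langle a\rangle\perp\psi)\cong C(-a\psi)$ now give, in all cases,
$$A\cong C(\varphi),\qquad\text{where }
\varphi=\eta\langle1,\ldots,1,\delta\rangle\text{ has dimension }r.$$

If $r$ is even, then $B=C(\varphi)$ is central simple. If $r$ is odd, then
$B=C_0(\varphi)$ is central simple, and
$$A\cong B\otimes k[x]/(x^2-d),\qquad d=(-1)^{(r-1)/2}\eta\delta.$$
Here $d=\delta$ if $\rho\in\{1,5\}$, and $d=-\delta$ if $\rho\in\{3,7\}$.
In both cases, $B$ has degree $2^{\lfloor r/2\rfloor}$, and $A$ is
isomorphic to $B\otimes K$ or to a product of two copies of this algebra.

The standard decomposition of $B$ into quaternion algebras, which is the
same over all fields, involves only symbols $(a,b)$ with
$a,b\in\{\pm1,\pm2\}$. Since $(2,-1)=(2,2)=0$, the Brauer class of $B$ is
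$e\cdot(-1,-1)$, where $e\in\{0,1\}$ does not depend on $k$. The
classification of real Clifford algebras shows that $e=1$ exactly when
$\rho\in\{3,4,5,6\}$.

The class $(-1,-1)$ splits over $K$ if and only if $-1$ is a sum of two
squares in $K$. This is always the case for $\rho=3$, because $K$ then
contains $\sqrt{-1}$ or $\sqrt{-2}$. Hence $B\otimes K$ has index $h$, and
its simple module has dimension $2^{\lfloor r/2\rfloor}h$ over $K$. This
proves the first assertion.
\smallskip

Let $W$ be a simple $A$-module, and $R$ its kernel in $Q$. If $A$ is
simple, then $R=1$, because $Q$ embeds in $A$. Otherwise, $r$ is odd and
the image of $A$ in $\operatorname{End}(W)$ has dimension
$\frac12\dim A$. As $z\notin R$, this image is a quotient of the algebra
$k[Q/R]/(z+1)$, which has dimension $\dim A/|R|$. Thus $|R|\leq2$.

Suppose that $R=\langle g\rangle$ has order $2$. Then $g$ is central in
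$Q$, hence in $A$, and it is not a scalar by (\ref{eq:conj}). The center of
$A$ is $k\oplus k\omega$, where $\omega=\prod_Iw_I$ and
$\omega^2\in k^{\times}$. The equation $g^2=1$ then forces
$g\in k^{\times}\omega$. By (\ref{eq:conj}), the involution $\overline g$
is the product of the reflections along the $w_I$, so it acts as $-1$ on
$U$. But the $(-1)$-eigenspace of an involution of $\Sym_n$ has dimension
at most $n/2$, whereas $m\geq\lfloor n/2\rfloor+1$. This contradiction
shows that $R=1$.
\end{proof}

\begin{theorem}
\label{thm:ed2}
Let $\Char k\neq2$ and $n\geq4$. Then
$$\ed_k(\tG;2)=N_k(\tG).$$
If $n\geq5$, then moreover
$$N_k(\tG)\leq\ed_k(\tG)\leq N_k(\tG)+\ed_k(G)\leq N_k(\tG)+n-3.$$
\end{theorem}

\begin{proof}
Write $N=N_k(\tG)$. In a faithful representation of $Q$, the
$(-1)$-eigenspace of $z$ is a non-zero $A$-module. By
Lemma~\ref{lem:simple}, the least dimension of such a representation is
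therefore $N$. The equality follows from (E2), and the lower bound from
(E1).

For the upper bound we argue as in~\cite{RS}. Let $T\in\F_{\tG}(L)$. It
descends to a $G$-torsor $T_0$, not necessarily liftable, over a subfield
$L_0$ with $\trdeg L_0\leq\ed_k(G)$. Over a suitable extension $L_1/L_0$ of
odd degree, $T_0$ takes values in the Sylow subgroup $Q/Z$. A simple
$A$-module is a projective representation of $Q/Z$ of degree $N$, whose
class is the restriction of $\alpha$. Thus $\beta(T_0)_{L_1}$ is the class
of an algebra of degree $N$.

The index of $\beta(T_0)$ is a power of $2$, so it is unchanged over $L_1$
and divides $N$. Let $X$ be the Severi--Brauer variety of the division
algebra of $\beta(T_0)$. Then $\dim X\leq N-1$, and $X$ has an $L$-point
since $\beta(T)=0$. The residue field $L_2\subseteq L$ of this point splits
$\beta(T_0)$, so $T$ descends to a liftable torsor over $L_2$. This shows
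that $\ed_k(\F_{\tG})\leq\ed_k(G)+N-1$. We conclude by
Theorem~\ref{thm:lift} and (E3).
\end{proof}

\begin{example}
If $k$ contains a primitive eighth root of unity, then $K=k$ and $h=1$, and
we recover (\ref{eq:RS}). Over $\Q$, the first values are as follows.
$$\begin{array}{c|ccccccc}
n&4,5&6,7&8,9&10,11&12,13&14,15&16,17\\ \hline
m&3&4&7&8&10&11&15\\
\delta&2&2&1&1&2&2&2\\
\ed_{\Q}(\tAlt_n;2)&4&8&8&8&32&64&128\\
\ed_{\Q}(\tSym_n^+;2)&4&8&16&16&32&64&256\\
\ed_{\Q}(\tSym_n^-;2)&8&8&8&16&64&128&256
\end{array}$$
\end{example}

\section{Comparison of the two double covers}
\label{sec:main}

\subsection{Powers of two}

The following statement extends \cite[Corollary 1.3(a)]{RS} to fields
without eighth roots of unity.

\begin{proposition}
\label{prop:power}
Let $\Char k\neq2$ and $n=2^a$ with $a\geq2$. Then $\ed_k(\tG)=N_k(\tG)$.
\end{proposition}

\begin{proof}
Here $U$ is the space of all vectors with coordinate sum zero. It contains
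every $v_i$, so $\tG\subseteq A^{\times}$, and a simple $A$-module is a
representation of $\tG$. By Lemma~\ref{lem:simple}, its kernel meets $Q$
trivially, and so has odd order. As $G$ has no non-trivial normal subgroup
of odd order, the representation is faithful. Now apply (E1) and
Theorem~\ref{thm:ed2}.
\end{proof}

\subsection{Main result}

\begin{theorem}
\label{thm:main}
For a field $k$ of any characteristic, the following are equivalent.
\begin{enumerate}[(i)]
\item $\ed_k(\tSym_n^+)=\ed_k(\tSym_n^-)$ for every $n\geq5$.
\item The difference $\ed_k(\tSym_n^+)-\ed_k(\tSym_n^-)$ is bounded
independently of $n$.
\item $-1$ is a square in $k$.
\end{enumerate}
If these conditions fail, then for $n=2^a$ with $a\geq3$ odd,
\begin{equation}
\label{eq:factor2}
\ed_k(\tSym_n^+)=2^{n/2}\quad\text{and}\quad
\ed_k(\tSym_n^-)=2^{n/2-1}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (iii). If $\Char k=2$, then (i) is Corollary~\ref{cor:char2}.
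Suppose that $\Char k\neq2$, and use the embedding of
\S\ref{subsec:embedding} with $\varepsilon=1$. The group
$k^{\times}\tSym_n^+$ is a central extension of $\Sym_n$ by $k^{\times}$,
and its class is the image of the class of $\tSym_n^+$. Its elements
$\sqrt{-1}\,v_i$ satisfy the relations (\ref{eq:pres}) of $\tSym_n^-$ with
$z=-1$. They define a homomorphism
$\tSym_n^-\to k^{\times}\tSym_n^+$ that sends $z$ to $-1$ and induces the
identity of $\Sym_n$. Hence the two covers have the same class in
$H^2(\Sym_n,k^{\times})$, and (i) follows from
Corollary~\ref{cor:invariance}.

Clearly (i) implies (ii). Finally, assume that (iii) fails, so that
$\Char k\neq2$. Let $n=2^a$ with $a\geq3$ odd. Then $m=n-1\equiv7\pmod8$.
The sum
$$\sum_{i\geq1}\lfloor n/4^i\rfloor=2^{a-2}+2^{a-4}+\cdots+2$$
is even, so $\delta=1$. For $\tSym_n^+$, we have $\rho=7$,
$K=k(\sqrt{-1})\neq k$ and $h=1$. For $\tSym_n^-$, we have $\rho=1$, $K=k$
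and $h=1$. Proposition~\ref{prop:power} gives (\ref{eq:factor2}), and so
(ii) fails.
\end{proof}

\begin{remark}
The role of the parity of $a$ can be seen on character values. For even
$n$, the basic spin characters take values of the form
$\pm\sqrt{\pm n/2}$ on the lifts of an $n$-cycle, and the inner sign is
different for the two covers~\cite{Schur}. For $n=2^a$, these values
involve $\sqrt{\pm2}$ exactly when $a$ is even. Thus the need for eighth
roots of unity pointed out in \cite[Remark 3.1]{RS} arises only for even
$a$.
\end{remark}

\section{Further consequences}
\label{sec:conseq}

\subsection{Exact values for the alternating covers}

\begin{theorem}
\label{thm:exact}
Let $c\geq1$ and $n\in\{8c,8c+1\}$. Assume that $\Char k\neq2$ and that
$8c+1$ is a non-zero square in $k$. Then
$$\ed_k(\tAlt_n)=2^{4c-1}$$
in each of the following cases:
\begin{enumerate}[(i)]
\item $c$ is a power of $2$;
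\item $k$ is formally real, and $c$ has at most three non-zero binary
digits.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varepsilon=1$, and let $U_1\subseteq k^{8c+1}$ be the space of
vectors with coordinate sum zero. Its orthogonal complement is
$\langle(8c+1)/2\rangle\cong\langle2\rangle$. By Witt cancellation,
$U_1\cong8c\langle2\rangle\cong8c\langle1\rangle$. Hence $C_0(U_1)$ is a
product of two matrix algebras of degree $2^{4c-1}$ over $k$. It contains
$\tAlt_n$, and either factor gives a representation in which $z$ acts as
$-1$. This representation is faithful, so $\ed_k(\tAlt_n)\leq2^{4c-1}$.

Let $s\leq3$ be the number of non-zero binary digits of $c$. Then $m=8c-s$,
$r=8c-s-1$ and $\rho=s+1$. If $s=1$, then $\lfloor r/2\rfloor=4c-1$. If
$s\in\{2,3\}$, then $\lfloor r/2\rfloor=4c-2$, and since $k$ is formally
real we have $[K:k]=2$ for $s=2$ and $h=2$ for $s=3$. In each case
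$N_k(\tAlt_n)=2^{4c-1}$, and Theorem~\ref{thm:ed2} gives the lower bound.
\end{proof}

\begin{example}
We have $\ed_{\Q}(\tAlt_9)=\ed_{\C}(\tAlt_9)=8$, where \cite[Table 1]{RS}
gives the range from $8$ to $14$ over $\C$. We also have
$$\ed_{\Q}(\tAlt_{24})=\ed_{\Q}(\tAlt_{25})=2^{11}
\quad\text{and}\quad\ed_{\R}(\tAlt_{56})=2^{27}.$$
Over $\Q$, the theorem applies to $n=(2^j+1)^2$ for every $j\geq1$.
\end{example}

\subsection{A lower bound beyond the essential $2$-dimension}

We write $\tG_n$ for the group of degree $n$ in one of the three families
$\tSym_n^+$, $\tSym_n^-$ and $\tAlt_n$, and we put $G_n=\tG_n/Z$.

\begin{theorem}
\label{thm:plus3}
Assume that $\Char k\neq2$ and that $k$ contains a primitive cube root of
unity $\zeta$. Then, for $n\geq8$,
$$\ed_k(\tG_n)\geq\ed_k(\tG_{n-3})+1.$$
\end{theorem}

\begin{proof}
Put $H=G_{n-3}$ and $\widetilde H=\tG_{n-3}$. Let
$\Gamma=H\times C_3\subseteq G_n$, where $C_3$ is generated by a $3$-cycle
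on the last three points. This $3$-cycle has a unique lift of order $3$,
which therefore commutes with $\widetilde H$. Thus the preimage of $\Gamma$
is $\widetilde\Gamma=\widetilde H\times C_3$. By Theorem~\ref{thm:lift},
applied to $\tG_n$ and to $\widetilde H$, it suffices to prove that
\begin{equation}
\label{eq:chain}
\ed_k(\F_{\tG_n})\geq\ed_k(\F_{\widetilde\Gamma})
\geq\ed_k(\F_{\widetilde H})+1.
\end{equation}

Let $T\in\F_{\widetilde\Gamma}(L)$. Viewed as a homomorphism to $G_n$, it
is the restriction of a liftable homomorphism $T_0:\Gal_{L_0}\to G_n$, with
$\trdeg L_0\leq\ed_k(\F_{\tG_n})$. The fixed field of $T_0^{-1}(\Gamma)$ is
a finite extension of $L_0$ contained in $L$. Over this field, $T_0$ is a
liftable $\Gamma$-torsor. This proves the first inequality of
(\ref{eq:chain}).

For the second, let $E=k(V)$, where $V$ is a faithful representation of
$\widetilde H$. Let a generator of $C_3$ act on an indeterminate $u$ by
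$u\mapsto\zeta u$. Then $M=E^Z(u)$ is a $\Gamma$-field, and its torsor is
lifted by $E(u)$. Choose a model $M_0$ of $M$ whose torsor is liftable and
such that $\trdeg M_0\leq\ed_k(\F_{\widetilde\Gamma})$.
Lemma~\ref{lem:valuation} applies to the $u$-adic valuation, with $I=C_3$.
It shows that $\kappa_0=\kappa(w_0)$ is a model of the $H$-field $E^Z$, and
that
$$\trdeg\kappa_0\leq\ed_k(\F_{\widetilde\Gamma})-1.$$

Since $H$ acts faithfully on $\kappa_0$, the extension $M_0/M_0^H$ has
residue degree $|H|$ at $w_0$. Its ramification index is therefore $1$, and
$w_0$ has an $H$-invariant uniformizer $\pi$. Sending $\pi$ to $1$ and each
unit to its residue defines an $H$-equivariant homomorphism
$M_0^{\times}\to\kappa_0^{\times}$ that fixes $-1$.

The class of $\widetilde\Gamma$ vanishes in $H^2(\Gamma,M_0^{\times})$. By
restriction, the class of $\widetilde H$ vanishes in
$H^2(H,M_0^{\times})$, and hence in $H^2(H,\kappa_0^{\times})$. The torsor
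of $\kappa_0$ is thus liftable, and Lemma~\ref{lem:generic} completes the
proof.
\end{proof}

\begin{corollary}
\label{cor:gap}
Assume that $k$ contains a primitive $24$-th root of unity. Let $n\geq11$
with $n\equiv3\pmod4$. Put $\tG_n=\tSym_n^{\pm}$ if $m$ is odd, and
$\tG_n=\tAlt_n$ if $m$ is even. Then
$$\ed_k(\tG_n)\geq\ed_k(\tG_n;2)+1.$$
In particular, $\ed_{\C}(\tAlt_{11})\geq9$, whereas
$\ed_{\C}(\tAlt_{11};2)=8$.
\end{corollary}

\begin{proof}
Passing from $n$ to $n-3$ lowers $m$, and hence $r$, by exactly one. The
group $\tG_n$ is chosen so that $r$ is odd, and so $\lfloor r/2\rfloor$ is
unchanged. Since $K=k$ and $h=1$ in both degrees, we have
$N_k(\tG_{n-3})=N_k(\tG_n)$. Theorems~\ref{thm:plus3} and~\ref{thm:ed2}
give
$$\ed_k(\tG_n)\geq\ed_k(\tG_{n-3})+1\geq N_k(\tG_n)+1=\ed_k(\tG_n;2)+1,$$
which is the assertion.
\end{proof}

\end{document}
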